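\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Third-order integrable difference equations and the number of QRT systems generating them}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the non-periodic equations $x_{n+2}x_{n-1}=R(x_n,x_{n+1})$ with
two rational conserved quantities, where $R$ is a rational function of any
degree which depends on both variables and has no point of indeterminacy
with a coordinate $0$ or $\infty$. The list consists of four equations of
Hirota, Kimura and Yahagi and two new ones. The new equations are generated
by four Quispel-Roberts-Thompson (QRT) systems and not by a pair, and a
related equation needs eight. We also settle the two cases left open by
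Matsukidaira and Takahashi. One is transformed into a pair of QRT systems.
The other is generated by a pair of second-order equations, but no
birational change of variables reduces it to QRT systems.
\end{abstract}

\maketitle

\section{Introduction}

Integrable difference equations of second order are by now well understood,
both through their singularities\cite{GRP,Halburd} and through the geometry
of their invariant curves\cite{Tsuda,JRV,CT}. The basic example is the QRT
system\cite{QRT}. It is defined by a pencil of biquadratic curves
$A(X,Y)=hB(X,Y)$ and preserves each of them. When $A$ and $B$ are symmetric,
it is the recurrence in which $u_{n-1}$ and $u_{n+1}$ are the two roots $Y$
of $A(u_n,Y)=hB(u_n,Y)$.

Much less is known in third order. In this paper, we study the equations
\begin{equation}\label{main}
 x_{n+2}x_{n-1}=R(x_n,x_{n+1}),
\end{equation}
where $R$ is a nonzero rational function with complex coefficients. We call
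Eq.~\eqref{main} \emph{periodic} if some iterate is the identity. We call it
\emph{integrable} if it is not periodic and has two independent rational
conserved quantities. Hirota, Kimura and Yahagi\cite{HKY} applied the
algebraic entropy test to the case
\begin{equation}\label{bil}
 R(y,z)=\frac{P(y,z)}{Q(y,z)}
 =\frac{a_0+a_1y+a_2z+a_3yz}{b_0+b_1y+b_2z+b_3yz}
\end{equation}
and found nine equations (Y1)--(Y9) with two conserved quantities. Four of
them are
\begin{align}
 x_{n+2}x_{n-1}&=\frac{a_0+a_1(x_n+x_{n+1})+a_3x_nx_{n+1}}
 {a_3+b_1(x_n+x_{n+1})+b_3x_nx_{n+1}},\tag{Y1}\label{Y1}\\
 x_{n+2}x_{n-1}&=\frac{a(1+x_n+x_{n+1})+x_nx_{n+1}}
 {a+x_n+x_{n+1}+x_nx_{n+1}},\tag{Y2}\label{Y2}\\
 x_{n+2}x_{n-1}&=\frac{a(-1+x_n-x_{n+1})+x_nx_{n+1}}
 {a+x_n-x_{n+1}-x_nx_{n+1}},\tag{Y3}\label{Y3}\\
 x_{n+2}x_{n-1}&=\frac{a_1(x_n-x_{n+1})+a_3x_nx_{n+1}}
 {a_3+b_1(x_{n+1}-x_n)}.\tag{Y5}\label{Y5}
\end{align}

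Matsukidaira and Takahashi\cite{MT} reduced seven of the nine equations to a
pair of QRT systems, one for the even steps and one for the odd steps. For
Eq.~\eqref{Y2} they gave a pair of second-order equations and left open
whether a change of variable brings it to QRT form. For Eq.~\eqref{Y3} they
had only numerical evidence for a pair. Roberts and Quispel\cite{RQ} used
conserved quantities of the second iterate\cite{HBQC} to relate known
third-order equations and to embed them in a large family. Other families
were constructed in Refs.~\cite{Iatrou,Adler,ASW}. These works construct
examples. We know of no proof that a list of integrable equations
\eqref{main} is complete, and of no answer to the two questions above.

We call Eq.~\eqref{main} \emph{regular} if $R(y,z)$ depends on both
variables and, as a function on $\mathbb{P}^1\times\mathbb{P}^1$, has no
point of indeterminacy on the four lines $y=0,\infty$ and $z=0,\infty$. This
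is an open dense condition in each bidegree $(p,q)$ with $p,q\ge1$. For
Eq.~\eqref{bil} it says that $R$ is a M\"obius transformation on each of the
four lines, that is,
\begin{equation}\label{reg}
 (a_0b_1-a_1b_0)(a_0b_2-a_2b_0)(a_1b_3-a_3b_1)(a_2b_3-a_3b_2)\neq0 .
\end{equation}
Our results involve three equations of the form \eqref{bil} which are not
among the nine:
\begin{align}
 x_{n+2}x_{n-1}&=\frac{\alpha(\lambda x_n+x_{n+1})+x_nx_{n+1}}
 {-1+\beta(x_{n+1}-\lambda x_n)},
 &&\lambda^2=-1,\ \alpha\beta\neq0,\tag{Y10}\label{Y10}\\
 x_{n+2}x_{n-1}&=\frac{(x_n+\lambda^3)(x_{n+1}+\lambda)}
 {(x_n+\lambda)(x_{n+1}+\lambda^3)},
 &&\lambda^4=-1,\tag{Y11}\label{Y11}\\
 x_{n+2}x_{n-1}&=\frac{\lambda x_n+x_{n+1}}{\lambda^3x_n+x_{n+1}},
 &&\lambda^4=-1.\tag{Y12}\label{Y12}
\end{align}
The first two are regular and the third is not.

\begin{theorem}\label{T1}
A regular, non-periodic equation \eqref{main} is integrable if and only if a
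scaling of $x_n$ brings it to one of Eqs.~\eqref{Y1}, \eqref{Y2},
\eqref{Y3}, \eqref{Y5}, \eqref{Y10} and \eqref{Y11}.
\end{theorem}

In Eqs.~\eqref{Y10} and \eqref{Y11} the scale-invariant ratio $a_1/a_2$ is
$\pm i$. Among regular equations, the list of Ref.~\cite{HKY} is therefore
complete for real coefficients and incomplete for complex ones.

We say that Eq.~\eqref{main} is \emph{generated by $m$ QRT systems} if there
are rational functions $X,Y$ of $x_0,x_1,x_2$ with the following two
properties. The $m$th iterate acts on $(X,Y)$ as a QRT system, symmetric or
not, whose coefficients are rational conserved quantities of that iterate.
Conversely, $x_0,x_1,x_2$ are rational in $X$, $Y$ and such conserved
quantities. Shifting $n$ then gives one system for each residue modulo $m$.
For example, the reductions of Eqs.~\eqref{Y1} and \eqref{Y5} in
Ref.~\cite{MT} have $m=2$ and $(X,Y)=(x_0,x_2)$.

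\begin{theorem}\label{T2}
(i) Eqs.~\eqref{Y10}, \eqref{Y11} and \eqref{Y12} are integrable. The first
two are generated by $m$ QRT systems if and only if $4\mid m$, and the third
if and only if $8\mid m$.

(ii) Eq.~\eqref{Y2} with $a\ne0,1$ and Eq.~\eqref{Y3} with $a=1$ are
generated by a pair of QRT systems.

(iii) For Eq.~\eqref{Y3} with $a\neq0,\pm1$, the sequences $x_{2n}$ and
$x_{2n+1}$ satisfy rational second-order equations whose coefficients are
conserved by the second iterate. Their numerators and denominators can be
taken of degree at most three in each variable. However, there is no $m$ for
which this equation is generated by $m$ QRT systems.
\end{theorem}

We study the invariant curve in Sec.~\ref{curve} and show in
Sec.~\ref{class} that no other regular equation is integrable. The listed
equations are treated one by one in Sec.~\ref{second}. Sec.~\ref{ultra},
which does not depend on the others, proves the non-periodicity that we need.

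\section{invariant curve of a third-order equation}\label{curve}

\subsection{Conserved quantities}

Let $F=\C(x_0,x_1,x_2)$, and let $S$ be the automorphism of $F$ with
$Sx_n=x_{n+1}$. We write $u_n=S^nu$ for $u\in F$. Let $K_m$ be the fixed
field of $S^m$, and let $K$ be the union of all $K_m$. An element of $F$ is
algebraic over $K_1$ exactly when its orbit is finite. Hence $K$ is the
algebraic closure of $K_1$ in $F$. It is a finite extension of $K_1$, so $S$
has a finite order $k$ on $K$, and $K_m=K$ if and only if $k\mid m$.

In this section and the next, the equation is integrable. Then $K$ has
transcendence degree two, and $F$ is the function field of a smooth,
projective, geometrically irreducible curve $C$ over $K$. In phase space, a
generic trajectory visits $k$ curves in turn. The degree of
$u\in F\setminus K$ is $[F:K(u)]$. Since $S$ preserves $K$, all $x_n$ have
the same degree $d$.

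By a place we mean a closed point of $C$. We call the value of a function at
a place \emph{singular} if it is $0$ or $\infty$, \emph{constant} if it lies
in $\C^*$, and \emph{free} otherwise. A free value is transcendental over
$\C$. We put $w_n=\ord x_n$ and $R_n=R(x_n,x_{n+1})$.

\subsection{Volume form}

The form $\Omega=d\log x_0\wedge d\log x_1\wedge d\log x_2$ satisfies
$S\Omega=-\Omega$. Choose independent $I,I'\in K_1$ and define a
differential $\omega$ on $C$ by $\Omega=\omega\wedge dI\wedge dI'$. This
differential is dual to the vector field used in Ref.~\cite{CGM}. At a place
with uniformizer $t$, the forms $dt,dI,dI'$ are a basis of the differentials
of the local ring. Writing $g_1,g_2,g_3\in F^*$ as powers of $t$ times units,
we see that $d\log g_1\wedge d\log g_2\wedge d\log g_3$ has at most a simple
pole. Hence
\begin{equation}\label{star}
 \Omega=g\,d\log g_1\wedge d\log g_2\wedge d\log g_3
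 \quad\Longrightarrow\quad \ord g\le1+\ord\omega .
\end{equation}

\begin{lemma}\label{L1}
The curve $C$ has genus $0$ or $1$, and the following hold.

(a) At any place, at most one of three consecutive $x_n$ is constant.

(b) If $x_0,x_1,x_2$ are non-singular at a place, then $\ord$ is the order
of vanishing along an irreducible surface in the torus $(\C^*)^3$ with these
coordinates.

(c) If the genus is $1$, then $S^k$ is a translation of infinite order, $k$
is even, and the polar divisors of $x_n$ and $x_{n+2}$ are not linearly
equivalent.
\end{lemma}

\pf As in the planar case\cite{JRV}, $S^k$ is an automorphism of $C$ of
infinite order. Thus the genus is at most one, and in genus one $S^k$ is a
translation. The divisor of $\omega$ is invariant under $S^k$, so it
consists of periodic points. In genus one there are none. In genus zero
there are at most two, the divisor has degree $-2$, and the poles are simple
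by \eqref{star}. In both cases $\omega$ has no zeros, so $\ord g\le1$ in
\eqref{star}.

If $x_i$ and $x_j$ had constant values $c$ and $c'$, we could replace
$d\log x_i$ and $d\log x_j$ in $\Omega$ by $d\log(x_i-c)$ and
$d\log(x_j-c')$, and obtain $\ord g\ge2$. This proves (a). In (b), the
polynomials vanishing at the place define a proper irreducible subvariety of
the torus. If its codimension were at least two, we could choose local
coordinates $g_1,g_2,g_3$ with $g_1,g_2$ vanishing on it, and again
$\ord g\ge2$. So it is a surface, and its local ring is that of the place.

In (c), a translation preserves $\omega$, while $S^k\omega=(-1)^k\omega$.
Hence $k$ is even. If the polar divisors of $x_n$ and $x_{n+2}$ were
equivalent, then $S^k$ would fix a divisor class of degree $d>0$. The
translation would then be $d$-torsion. \epf

The evenness of $k$ explains why the trajectories in Ref.~\cite{MT} do not
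lie on a single elliptic curve.

\subsection{Regular equations}

The next argument counts preimages, as in Halburd's method\cite{Halburd}, but
it does so on the curve $C$.

\begin{lemma}\label{L2}
For a regular integrable equation, $R$ has the form \eqref{bil} and $C$ has
genus one. At every place, $w_{n-1}w_{n+2}\ge0$ and
\begin{equation}\label{key}
 |w_{n-1}|+|w_{n+2}|=|\ord R_n|\le1+\min(|w_n|,|w_{n+1}|).
\end{equation}
\end{lemma}

\pf Let $R$ have bidegree $(p,q)$. Its points of indeterminacy lie in
$(\C^*)^2$, so $(x_n,x_{n+1})$ avoids them by Lemma~\ref{L1}(a). Therefore
$R_n$ has degree $(p+q)d$. On the other hand, $x_{n-1}x_{n+2}$ has degree at
most $2d$, with equality only if no zero of one factor is a pole of the
other. Hence $p=q=1$ and $w_{n-1}w_{n+2}\ge0$, which gives the equality in
\eqref{key}.

Next we show that
\begin{equation}\label{key2}
 |\ord R_n|\le1+\ord\omega+\min(|w_n|,|w_{n+1}|).
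\end{equation}
We may assume $\ord R_n\ne0$ and, by symmetry, $|w_n|\le|w_{n+1}|$. Choose
$y=x_n^{\pm1}$, $z=x_{n+1}^{\pm1}$ and $r=R_n^{\pm1}$ of nonnegative order,
and regard $r$ as a function of $y,z$. If $w_{n+1}\ne0$, then $\partial_yr$
is a unit at the place, because $r(y,0)$ is a M\"obius transformation. If
$w_n=w_{n+1}=0$, then one of the two partial derivatives is a unit, say
$\partial_yr$. Indeed, a singular point of the $(1,1)$-curve $r=0$ would
give two constant values. Now \eqref{key2} follows from \eqref{star} and
\[
 \Omega=\pm\frac{r}{y\,\partial_yr}\,d\log r\wedge d\log z\wedge d\log x_{n+2}.
\]

Suppose that $\omega$ has a pole. This place is periodic, so the sequence
$w_n$ is periodic. Summing \eqref{key2} over a period gives
$2\sum|w_n|\le\sum|w_n|$. Then all $x_n$ are units and $\Omega$ has no pole,
a contradiction. Thus the genus is one and $\ord\omega=0$ everywhere. \epf

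\subsection{Reduction to QRT systems}

\begin{lemma}\label{L3}
Let $C$ have genus one.

(a) Suppose that $F=E(X,Y)$, where $\C\subset E\subset K$ and $X,Y$ satisfy
a nontrivial biquadratic relation over $E$. Then $E=K$, and $X$ or $Y$ has
degree two.

(b) The equation is generated by $m$ QRT systems if and only if $k\mid m$
and $F$ contains a function of degree two.
\end{lemma}

\pf (a) The relation shows that $E$ has transcendence degree two. One of
$X,Y$, say $X$, is transcendental over $E$. Then
$2\ge[F:E(X)]=[K:E]\deg X$, and $\deg X\ge2$ on a curve of genus one.

(b) Let $S^m$ act on $(X,Y)$ as the QRT system of the pencil $A=hB$. Either
$B(X,Y)=0$, or $A(X,Y)/B(X,Y)$ lies in $K_m$. In both cases (a) applies with
$E=K_m$.

Conversely, let $k\mid m$ and $\deg u=2$. The involution of $F$ over $K(u)$
reverses translations, so it exchanges $u_m$ and $u_{-m}$. These two are
distinct, since $u\notin K$. Hence $F=K(u_0,u_m)$, and the irreducible
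relation $\Phi(u_0,u_m)=0$ is biquadratic, with second root $u_{-m}$.
Shifting $\Phi(u_0,u_{-m})=0$ gives $\Phi(u_m,u_0)=0$, so
$\Phi(Y,X)=\pm\Phi(X,Y)$. The sign is $+$ because $X-Y$ does not divide
$\Phi$. Thus $u_{mn}$ satisfies the symmetric QRT system with $A=\Phi$ and
$B=1$. \epf

For planar maps, a related distinction between QRT and non-QRT maps is given
by the index of a Halphen surface\cite{CT}.

\section{classification of regular equations}\label{class}

Let the equation be regular and integrable. By Lemma~\ref{L2} it has the
form \eqref{bil}. We write $P_0=P$ and $P_\infty=Q$. It is convenient to
collect several equations in the family
\begin{equation}\label{fam}
\begin{gathered}
 R(y,z)=\frac{a_0+\alpha(\lambda y+z)+\gamma yz}
 {\lambda^2\gamma+\beta(\lambda^3y+z)+b_3yz},\\
 \lambda^8=1,\qquad(\lambda^4-1)\gamma=(\lambda-1)a_0=(\lambda-1)b_3=0 .
\end{gathered}
\end{equation}
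Its regular members have $\lambda^4=1$. They are Eq.~\eqref{Y1} for
$\lambda=1$, Eq.~\eqref{Y5} for $\lambda=-1$ and Eq.~\eqref{Y10} for
$\lambda=\pm i$. These three equations and Eq.~\eqref{Y2} keep their form
under the inversion $x_n\to1/x_n$, which we use below to exchange $0$ and
$\infty$.

\subsection{Singularity patterns}

No place is periodic, so only finitely many $x_n$ are singular at a given
place. In this sense every singularity on $C$ is confined\cite{GRP}. We cut
the sequence of values wherever three consecutive ones are non-singular, and
call each resulting group of singular values a \emph{pattern}. Below,
$s,s'\in\{0,\infty\}$ and $c\in\C^*$.

\begin{lemma}\label{L4}
All zeros and poles of $x_n$ are simple. Every pattern has one of the
following types.

I. A single value $(s)$.

II. $(s,c,s')$, where $R(s,c)=s'$ and $R(c,s')=s$.

III. $(c,s,s',c)$, where $z-c$ divides $P_s$, $y-c$ divides $P_{s'}$, and
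$R(s,s')=c^2$.
\end{lemma}

\pf After a shift and an inversion, $x_0,x_1,x_2$ are non-singular and
$x_3=0$. By Lemma~\ref{L1}(b), the place is a component of the surface
$P(x_1,x_2)=0$. Lemma~\ref{L2} gives $w_3=1$, $|w_4|\le1$ and
$R(x_4,x_5)=0$.

Let $w_4=0$. Then \eqref{key} gives $w_6=0$ and $|w_5|\le1$. If $w_5=0$, we
have type I. If $x_5=s'$, then $R(0,x_4)=s'$, so $x_4$ is a constant $c$. By
Lemma~\ref{L1}(a), $x_6$ is free. Hence $R(s',x_6)$ is free and $w_7=0$.
Finally $w_8=0$ by \eqref{key}, and we have type II.

Let $x_4=s'$. Then $R(x_2,0)=s'$, so $x_2$ is a constant $c$ and the surface
is $x_2=c$. Hence $P$ is proportional to $(y-\alpha)(z-c)$, where
$\alpha\in\C^*$ by regularity. Now $R(s',x_5)=0$ gives $x_5=c$, and so
$R(0,s')=x_2x_5=c^2$. By \eqref{key}, $w_6=w_7=0$ and $R(c,x_6)=s'$. Since
$x_6$ is free, $y-c$ divides $P_{s'}$. \epf

Suppose that $P_s$ is irreducible as a form of bidegree $(1,1)$. If a
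pattern of type I or II begins with $x_n=s$, then
$P_s(x_{n-2},x_{n-1})=0$, and $x_{n-1}$ is free by Lemma~\ref{L1}(a).
Eliminating $x_{n-2}$ from $x_{n+1}=R(x_{n-1},s)/x_{n-2}$, we obtain
$x_{n+1}=\varphi_s(x_{n-1})$. In the same way, if the pattern ends with
$x_n=s$, then $x_{n+1}$ is free and $x_{n-1}=\psi_s(x_{n+1})$. Here
\begin{equation}\label{phi}
 \varphi_0=\Lambda T,\qquad\psi_0=T'/\Lambda,\qquad
 \varphi_\infty=MT',\qquad\psi_\infty=T/M,
\end{equation}
where
\[
 \Lambda=\frac{a_0+a_1t}{a_0+a_2t},\quad
 M=\frac{b_1+b_3t}{b_2+b_3t},\quad
 T=-\frac{a_1+a_3t}{b_0+b_1t},\quad
 T'=-\frac{a_2+a_3t}{b_0+b_2t}.
\]
By \eqref{reg} and the irreducibility of $P_s$, nothing cancels between the
two factors of $\varphi_s$ or of $\psi_s$, so their degrees add. A pattern
$(s)$ requires $\varphi_s$ and $\psi_s$ to be mutually inverse M\"obius
transformations. A pattern $(s,c,s')$ requires
$\varphi_s\equiv\psi_{s'}\equiv c$. We also note that
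\begin{equation}\label{LM}
\begin{aligned}
 \Lambda\equiv\lambda&\iff a_1=\lambda a_2,\ (\lambda-1)a_0=0,\\
 M\equiv\mu&\iff b_1=\mu b_2,\ (\mu-1)b_3=0 .
\end{aligned}
\end{equation}

\subsection{Irreducible $P$ and $Q$}

Type III does not occur here. There are three cases.

\textit{Case 1. All patterns have type I.} Both $(0)$ and $(\infty)$ occur,
so the four functions \eqref{phi} have degree one. Hence either $\Lambda,M$
or $T,T'$ are constant.

Let $\Lambda\equiv\lambda$ and $M\equiv\mu$. The relations
$t'=\varphi_0(t)$ and $t=\psi_0(t')$ read
\[
 t'(b_0+b_1t)+\lambda(a_1+a_3t)=0,\qquad
 \lambda t(b_0+b_2t')+a_2+a_3t'=0 .
\]
They are proportional, so for some $\rho\ne0$
\begin{equation}\label{c0}
 b_1=\rho\lambda b_2,\quad b_0=\rho a_3,\quad a_3=\rho b_0,\quad
 \lambda a_1=\rho a_2 .
\end{equation}
The pattern $(\infty)$ gives in the same way
\begin{equation}\label{cinf}
 b_2=\rho'\mu b_1,\quad b_0=\rho'a_3,\quad a_3=\rho'b_0,\quad
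 \mu a_2=\rho'a_1 .
\end{equation}
If $a_3=0$, then $b_0=0$, and $a_0b_3\ne0$ by \eqref{reg}. Then
$\lambda=\mu=1$ by \eqref{LM}, and we have Eq.~\eqref{Y1}. If $a_3\ne0$,
then $\rho=\rho'=\pm1$. One of $a_2,b_2$ is nonzero by \eqref{reg}, and in
either case \eqref{LM}--\eqref{cinf} give $\lambda^2=\rho$ and
$\mu=\lambda^3$. This is the family \eqref{fam}.

Let $T\equiv\tau$ and $T'\equiv\tau'$, that is, $a_1=-\tau b_0$,
$a_2=-\tau'b_0$ and $a_3=-\tau b_1=-\tau'b_2$. Since $\Lambda$ and $M$ are
not constant, $a_0b_0b_3\ne0$ and $\tau\ne\tau'$. The two relations for the
pattern $(0)$ are now
\[
 t'(a_0+a_2t)-\tau(a_0+a_1t)=0,\qquad t(a_0+a_1t')-\tau'(a_0+a_2t')=0 .
\]
Their proportionality gives $\tau'a_2=\tau a_1$ and $a_0=-\tau a_2$. Hence
$\tau'=-\tau$. We scale $x_n$ so that $\tau=-1$. Then $a_1=b_0=-a_0=-a_2$
and $b_1=a_3=-b_2$. The relations for $(\infty)$ become
\[
 t'(b_2+b_3t)-b_1-b_3t=0,\qquad t(b_1+b_3t')+b_2+b_3t'=0,
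\]
and they give $b_3=b_2$. This is Eq.~\eqref{Y3}.

\textit{Case 2. There is a pattern $(s,c,s')$ with $s\ne s'$.} By inversion
we may take it to be $(0,c,\infty)$. Then $\Lambda\equiv\lambda$,
$T\equiv c/\lambda$ and $M\equiv1/\lambda$ for some $\lambda$. The
conditions $R(0,c)=\infty$ and $R(c,\infty)=0$ give $b_0=-cb_2$ and
$a_2=-ca_3$. Consequently $a_3=-cb_1/\lambda=b_0/\lambda^2$ and
$T'\equiv c/\lambda^2$. In view of \eqref{LM}, the equation belongs to the
family \eqref{fam} as soon as $\lambda^4=1$.

All patterns which begin with $0$ come from the one surface $P=0$, so they
are $(0,c,\infty)$. If there were no others, the zeros of $x_n$ would be the
poles of $x_{n+2}$, contrary to Lemma~\ref{L1}(c). Thus some pattern begins
with $\infty$. Since $\varphi_\infty\equiv c/\lambda^3$, it has type II, and
$R(\infty,c/\lambda^3)$ is singular. If $\lambda\ne1$, then $b_3=0$ and
$R(\infty,t)=a_3(t-\lambda c)/b_1$. Therefore $\lambda^4=1$.

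\textit{Case 3. Type II occurs, but only with $s=s'$.} By inversion we may
assume a pattern $(0,c,0)$, and by scaling $c=-1$. Then $\Lambda,T,T'$ are
constant. From $R(0,-1)=0$ we have $a_0=a_2$, which is nonzero by
\eqref{reg}. Hence $\Lambda\equiv1$ and $T\equiv T'\equiv-1$, that is,
$a_0=a_1=a_2=b_0$ and $a_3=b_1=b_2$. It follows that
$\varphi_\infty\equiv-1$, so the poles lie in patterns
$(\infty,-1,\infty)$. Now $R(\infty,-1)=\infty$ gives $b_3=b_1$. This is
Eq.~\eqref{Y2}.

\subsection{Reducible $P$ or $Q$}

Let $P$ be proportional to $(y-\alpha)(z-\beta)$. Regularity gives
$\alpha,\beta\in\C^*$. We first show that a pattern $(\alpha,s,0,\alpha)$
exists.

Consider a pattern of type I or II which begins with $x_3=0$. Its place is
the surface $x_2=\beta$ or the surface $x_1=\alpha$. On the first,
$x_4=R(\beta,0)/x_1$ and $x_5=R(0,x_4)/\beta$ would both be free, contrary
to $R(x_4,x_5)=0$. On the second, $x_2$ and $x_4=R(x_2,0)/\alpha$ are free.
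The same argument applies backwards to a pattern which ends with $0$. Hence
a zero can have a constant neighbor only in type III.

Suppose that there is no pattern $(\alpha,s,0,\alpha)$. At a zero of
$x_n-\alpha$, the function $R_n$ vanishes but $x_{n-1}$ does not. By
Lemma~\ref{L2}, $w_{n+2}=\ord R_n\ge\ord(x_n-\alpha)$. Since $x_n-\alpha$
and $x_{n+2}$ have the same degree, their divisors of zeros coincide. This
contradicts Lemma~\ref{L1}(c), so the pattern exists.

Let $Q$ be irreducible. Then $s=0$, and Lemma~\ref{L4} gives $\beta=\alpha$
and $R(0,0)=\alpha^2$. Thus $a_1=a_2\neq0$ and $b_0=a_3\ne0$. The poles lie
in patterns $(\infty)$ or $(\infty,c,\infty)$, so
$\deg\varphi_\infty=\deg\psi_\infty\le1$. If $T$ and $T'$ are both constant,
then $b_1=b_2$. Otherwise both have degree one, $M\equiv\mu$, and the
pattern is $(\infty)$. Then \eqref{cinf} gives $\mu=1$, and again $b_1=b_2$.
We obtain Eq.~\eqref{Y1}. The case where only $Q$ is reducible follows by
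inversion.

Finally, let
\[
 R=\kappa\,\frac{(y-\alpha)(z-\beta)}{(y-\alpha')(z-\beta')},\qquad
 \alpha\ne\alpha',\quad\beta\ne\beta' .
\]
There are patterns $(\alpha,s,0,\alpha)$ and $(\alpha',s',\infty,\alpha')$,
so $\{\alpha,\alpha'\}=\{\beta,\beta'\}$ by Lemma~\ref{L4}. If
$\alpha=\beta$, then $R(0,0)=\alpha^2$ gives $\kappa=\alpha'^2$, which is
Eq.~\eqref{Y1}. If $\alpha=\beta'$, we scale $x_n$ so that $\kappa=1$. The
conditions $R(\infty,0)=\alpha^2$ and $R(0,\infty)=\beta^2$ become
$\beta=\alpha^3$ and $\alpha=\beta^3$. With $\lambda=-\beta$ we obtain
\begin{equation}\label{prod}
 R=\frac{(y+\lambda^3)(z+\lambda)}{(y+\lambda)(z+\lambda^3)},\qquad
 \lambda^8=1,\quad\lambda^2\ne1 .
\end{equation}
For $\lambda^4=-1$ this is Eq.~\eqref{Y11}. For $\lambda^2=-1$, the variable
$x_n/\lambda$ satisfies Eq.~\eqref{Y3} with $a=1$. This proves the ``only
if'' part of Theorem~\ref{T1}.

\section{second-order equations generating the third-order equations}\label{second}

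We now exhibit two independent elements of $K$ for each listed equation,
which proves the ``if'' part of Theorem~\ref{T1}, and we prove
Theorem~\ref{T2}. The existence of conserved quantities for
Eqs.~\eqref{Y1}, \eqref{Y2}, \eqref{Y3} and \eqref{Y5} is due to
Ref.~\cite{HKY}. Throughout, $(x,y,z)=(x_0,x_1,x_2)$.

\subsection{Y10}

We treat the whole family \eqref{fam} with $(\alpha,\beta)\ne(0,0)$. This
includes its regular members and Eq.~\eqref{Y12}. Define
\begin{equation}\label{H}
 H_0=\frac{L}{y}+N,\qquad
 \begin{aligned}
 L&=\lambda^2\alpha+\lambda\gamma(x+\lambda z)+\lambda^3\beta xz,\\
 N&=\beta(\lambda^6x+z)+b_3xz .
 \end{aligned}
\end{equation}
For $\lambda=\pm1$ this is the quantity $c_0$ of Ref.~\cite{MT}. Collecting
the terms of $H_0$ in $x_0$ and those of $H_2$ in $x_4$, we have
\begin{align*}
 H_0&=\frac{\lambda^3x_0Q(x_1,x_2)+\lambda^2(\alpha+\gamma x_2)}{x_1}+\beta x_2,\\
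 H_2&=\frac{x_4Q(x_2,x_3)+\lambda^2\alpha+\lambda\gamma x_2}{x_3}+\lambda^6\beta x_2 .
\end{align*}
We substitute $x_0Q(x_1,x_2)=P(x_1,x_2)/x_3$ and
$x_4Q(x_2,x_3)=P(x_2,x_3)/x_1$, and obtain
\begin{equation}\label{HH}
 H_0=\lambda^2H_2=\frac{a_0+\lambda^2\alpha(\lambda^2x_1+\lambda x_2+x_3)
 +\lambda^2\gamma x_2(\lambda x_1+x_3)}{x_1x_3}+\beta x_2 .
\end{equation}
Hence $E=\C(H_0,H_1)$ contains every $H_n$ and lies in $K$. Eq.~\eqref{H}
gives $y=L/(H_0-N)$, so $F=E(x,z)$. We insert this value of $y$ in
Eq.~\eqref{HH}, shifted back by one step. The result is the biquadratic
relation
\begin{equation}\label{biq}
 L\,\bigl(\lambda^3\alpha+\lambda^2\gamma(\lambda x+z)+\beta xz\bigr)
 =(H_0-N)\bigl(H_{-1}xz-a_0-\lambda^2\alpha(\lambda^2x+z)\bigr).
\end{equation}
Its constant term is $\lambda^5\alpha^2+a_0H_0$, and its coefficient of
$x^2z^2$ is $\lambda^3\beta^2+b_3H_{-1}$. They do not both vanish, since
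$H_n\notin\C$. Thus $F$ has transcendence degree at most one over $E$, and
$H_0,H_1$ are independent.

Eq.~\eqref{Y10} is not periodic by Sec.~\ref{ultra}, so it is integrable.
Here $H_{n+2}=-H_n$, and two conserved quantities are $H_0^2+H_1^2$ and
$H_0^2H_1^2$. Lemmas~\ref{L2} and \ref{L3}(a) give $K=\C(H_0,H_1)$ and
$d=2$. Therefore $k=4$. By Lemma~\ref{L3}(b), the equation is generated by
$m$ QRT systems exactly when $4\mid m$, and each sequence $x_{4n+j}$
satisfies a symmetric QRT system.

\subsection{Y11 and Y12}

Let $\lambda^8=1$ and $\lambda^2\ne1$. Consider the member of the family
\eqref{fam} given by
\begin{equation}\label{hom}
 v_{n+2}v_{n-1}=\frac{\lambda v_n+v_{n+1}}{\lambda^3v_n+v_{n+1}},
\end{equation}
and denote its fields by $\widetilde F$ and $\widetilde K$. With
$x_n=v_{n+1}/v_n$, the right-hand side is $(x_n+\lambda)/(x_n+\lambda^3)$.
Dividing two consecutive equations, we find that $x_n$ satisfies
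Eq.~\eqref{main} with the function \eqref{prod}.

Since $v_0^2x_0x_1x_2=(x_1+\lambda)/(x_1+\lambda^3)$, the field $F$ consists
of the elements of $\widetilde F$ which are even under $v_n\to-v_n$. The
quantity
\[
 H_0=\frac{\lambda^2+\lambda^3v_0v_2}{v_1}+\lambda^6v_0+v_2
\]
is odd. Hence $\widetilde F=F(H_0)$ and $\widetilde K=K(H_0)$. The curve of
Eq.~\eqref{hom} is thus obtained from that of Eq.~\eqref{prod} by an
extension of constants, which preserves the genus and the degrees of
functions.

Eq.~\eqref{hom} is not periodic by Sec.~\ref{ultra}. Neither is
Eq.~\eqref{prod}, because $[\widetilde F:F]=2$. So both are integrable.
Eq.~\eqref{prod} is regular, so both curves have genus one. By
Lemma~\ref{L3}(a) and Eq.~\eqref{biq}, $\widetilde K=\C(H_0,H_1)$ and $v_0$
has degree two. For $\lambda^4=-1$, Eq.~\eqref{HH} shows that $S$ has order
eight on $\widetilde K$. Lemma~\ref{L3}(b) now gives the statement on
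Eq.~\eqref{Y12}.

For Eq.~\eqref{prod}, the function $H_0v_0\in F$ has degree two, and
$K=\C(H_0^2,H_0H_1)$. The map $S^2$ multiplies both generators by
$\lambda^4$, and $k$ is even. Hence $k=4$ for Eq.~\eqref{Y11}, and $k=2$ for
Eq.~\eqref{Y3} with $a=1$. Lemma~\ref{L3}(b) gives the statements on these
two equations.

\subsection{Y2}

Let $a\ne0,1$ and $e=a-1$. We define
\[
 G=G_1=a(1+x+y+z)+xy+yz+zx+xyz,\qquad r_n=G_n-e(1+x_n).
\]
With $P,Q$ evaluated at $(y,z)$, we have $P=xx_3Q$ and $P-Q=e(y+z)$. Also
\[
 G_1=P+xQ=x(1+x_3)Q,\qquad G_2=P+x_3Q=x_3(1+x)Q .
\]
These formulas show that $c=(1+x)(1+y)(1+z)G/(xyz)$ is conserved, as in
Ref.~\cite{MT}, and that $G_2=G/x+e(y+z)$. From the last identity, its shift
and its time reversal we obtain
\begin{equation}\label{rr}
 r_0=\frac Gz-e(1-y),\quad r_2=\frac Gx-e(1-y),\quad
 \frac{r_3}{z}=\frac{r_{-1}}{x}=\frac1y\Bigl(\frac{G}{xz}+e(1+y)\Bigr)=:t .
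\end{equation}
Therefore $D_n=r_{n-1}r_{n+1}/x_n$ satisfies $D_0=r_1t=D_2$, so $D_0$ and
$D_1$ lie in $K_2$.

Put $\sigma=r_0+r_2$, $U=G/(xz)$ and $V=G/x+G/z=\sigma+2e(1-y)$. The
definition of $G$ gives $GU=(1+y)(aU+G)+(a+y)V$. Hence
\begin{align*}
 cy&=(1+y)(U+V+G),\\
 D_1y=r_0r_2&=(1+y)(aU+G)+(1+ay)V+e^2(1-y)^2 .
\end{align*}
Solving these linear equations for $G$ and $U$, we find
\begin{equation}\label{lin}
\begin{aligned}
 e(1+y)\,r_1&=(ac-D_1)y-e\sigma-2e^2(1+y),\\
 e(1+y)\,t&=D_1-c-e\sigma+2e^2(1+y).
\end{aligned}
\end{equation}
Their product is
\begin{equation}\label{Y2curve}
 \bigl((ac-D_1)y-e\sigma-2e^2(1+y)\bigr)\bigl(D_1-c-e\sigma+2e^2(1+y)\bigr)
 =e^2D_0(1+y)^2 .
\end{equation}
As $\sigma=r_0+r_2$ and $y=r_0r_2/D_1$, this is a symmetric biquadratic
relation between $r_0$ and $r_2$ over $K_2$. It contains the term
$e^2r_0^2$, so it is nontrivial. The pair $(r_2,r_4)$ satisfies the same
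relation, and $r_4=r_0x_3/x_1\ne r_0$. Hence $r_{2n}$ satisfies the
symmetric QRT system defined by the curve \eqref{Y2curve}. The same holds
for $r_{2n+1}$, with $D_0$ and $D_1$ exchanged.

The change of variables is birational. Indeed, $y=r_0r_2/D_1$, the first of
Eqs.~\eqref{lin} gives $r_1$ and hence $G$, and Eq.~\eqref{rr} gives $x$ and
$z$. Thus $F=K_2(r_0,r_2)$. By Eq.~\eqref{Y2curve}, $K_2$ has transcendence
degree at least two, and Eq.~\eqref{Y2} is generated by a pair of QRT
systems.

\subsection{Y3}

Let $a\ne0,\pm1$. The equation is regular, and it is not periodic by
Sec.~\ref{ultra}. Put $L=xz+z-x+1$ and
\begin{equation}\label{J}
 J=\frac{L(A+By^2)+\Gamma y}{xyz},\qquad
 J'=\frac{L(A'+B'y^2)+\Gamma'y}{xyz},
\end{equation}
where
\begin{align*}
 A&=-a,&B&=a+z-x,&\Gamma&=(x+z)\bigl(1-2a+a(x-z)-xz\bigr),\\
 A'&=a(z-x)+xz,&B'&=-xz,&\Gamma'&=(x+z)\bigl(x-z-a+(a-2)xz\bigr).
\end{align*}
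Expanding in $x$, with $P,Q$ evaluated at $(y,z)$, we have
\begin{equation}\label{Jx}
\begin{aligned}
 yzJ&=(1+y+yz)P/x+W(y,z)+xyQ,\\
 yzJ'&=-zP/x-W(-z,-y)+x(1-z+yz)Q,
\end{aligned}
\end{equation}
where
\[
 W(y,z)=y^2z^2+(a-2)y^2z-(a+1)y^2-yz^2+(1-2a)y-az+a .
\]
Both $J$ and $J'$ change sign under $(x,y,z)\to(-z,-y,-x)$, while $P$ and
$Q$ are invariant under $(y,z)\to(-z,-y)$. So $SJ=-J(-x_3,-z,-y)$, and
similarly for $J'$. Evaluating these by Eq.~\eqref{Jx} with $P=xx_3Q$, we
obtain $SJ=J'$ and $SJ'=J$. Thus $E=\C(J,J')$ lies in $K_2$.

\textit{The pair of second-order equations.} Eqs.~\eqref{J} are two
quadratic equations for $y$. Put $\Theta=\Gamma-Jxz$,
$\Theta'=\Gamma'-J'xz$ and
$\Delta=A'B-AB'=(z-x)(a^2+a(z-x)+xz)$. Eliminating first $y^2$ and then the
constant term gives
\begin{equation}\label{eta}
 y=\frac{L\Delta}{\Theta B'-\Theta'B}=\frac{A\Theta'-A'\Theta}{L\Delta}.
\end{equation}
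Let $\eta(x,z)$ be the first fraction, whose coefficients lie in $E$. Then
$F=E(x,z)$, and $g_n=x_{2n}$ satisfies
\begin{equation}\label{Y3pair}
 g_{n+1}=\frac1\eta\,R\Bigl(g_n,\frac{R(\eta,g_n)}{g_{n-1}}\Bigr),\qquad
 \eta=\eta(g_{n-1},g_n).
\end{equation}
The equation for $x_{2n+1}$ is obtained by exchanging $J$ and $J'$.

\textit{A place of degree four.} On the surface $P(y,z)=0$ we have
$y=a(1+z)/(a+z)$, and $Q$ does not vanish identically. By Eq.~\eqref{Jx},
$J$ and $c=J-J'$ restrict to polynomials of degree one in $x$, with slopes
$Q/z$ and $-(1-y)(1-z)Q/(yz)$. At $x=(1+z)/(1-z)$ we have $L=0$, and
Eq.~\eqref{J} gives $J=J'=(a-1)(x+z)(xz-1)/(xz)$. Hence the function field
of the surface is $\C(c,z)$, and on it
\begin{equation}\label{quartic}
 J=\theta(z)+\frac{ac}{a-1}\,\frac{1+z}{z(1-z)},\qquad
 \theta(z)=(a-1)\Bigl(z-\frac1z+\frac{4z}{1-z^2}\Bigr).
\end{equation}
As a function of $z$, this has four simple poles $0,1,-1,\infty$. It follows
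that $J$ and $J'$ are independent, so the equation is integrable. It also
follows that the surface defines a place, which is a zero of $x_3$, and that
its residue field $\C(c,z)$ has degree four over $E$.

This extension has no proper intermediate field. Otherwise a M\"obius
involution of $z$ over $\C(c)$ would preserve the function \eqref{quartic}.
It would permute the four poles, and it would fix none of them, since they
are simple. Its coefficients would therefore lie in $\C$, so it would
preserve $\theta$ and $(1+z)/(z(1-z))$ separately. It would then exchange
$0$ with $1$ and $-1$ with $\infty$, and so be $z\to(1-z)/(1+z)$. But this
map changes the sign of $\theta$.

\textit{The degree of $x_n$.} By Eq.~\eqref{eta}, $x$ and $z$ satisfy
\[
 \Psi:=L^2\Delta^2-(\Theta B'-\Theta'B)(A\Theta'-A'\Theta)=0 .
\]
The polynomial $\Psi$ is nonzero, since its coefficient of $J'^2$ is
$ABx^2z^2$. It has degree at most six in $x$, and $L^2\Psi$ is the resultant
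of the two quadratics. By Eq.~\eqref{Jx}, their terms of degree zero in $x$
share the factor $P$, and their terms of degree two share the factor $Q$.
Hence the coefficients of $x^0$ and $x^6$ in $\Psi$ vanish. We conclude that
\[
 [K:E]\,d=[F:E(z)]\le4 .
\]
The field $K$ embeds in the residue field above, so $[K:E]$ is $1$ or $4$.
Since $d\ge2$ by Lemma~\ref{L2}, we have $K=E$. Then $d=4$, and the divisor
of zeros of $x_3$, hence of every $x_n$, is a single place of degree four.
The substitution $x_n\to-1/x_n$ changes Eq.~\eqref{Y3} into the same
equation with $1/a$ in place of $a$. So the same is true of the poles.

\textit{The form of the second-order equations.} The 32 functions
$x_0^ix_2^j$ and $x_4x_0^ix_2^j$ with $0\le i,j\le3$ have poles bounded by
one divisor of degree $28$. By the Riemann-Roch theorem they are linearly
dependent over $K$. Since $x_0$ has degree four over $K(x_2)$, the first 16
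are independent. Hence $x_4$ is a ratio of two polynomials over $K=K_2$ of
degree at most three in each of $x_0$ and $x_2$. This is the form observed
numerically in Ref.~\cite{MT}.

\textit{No reduction to QRT systems.} Consider a place at which $x,y,z$ are
non-singular. By Lemma~\ref{L1}(b), it is a surface $f(x,y,z)=0$ with $f$ an
irreducible polynomial. The function $f$ has order one at this place, and
order zero at every other place of the same kind. All its remaining zeros
and poles are zeros or poles of $x,y,z$, which have degree four. As the
divisor of $f$ has degree zero, the degree of our place is divisible by
four. Hence every divisor on $C$ has degree divisible by four, and $F$
contains no function of degree two. By Lemma~\ref{L3}(b), Eq.~\eqref{Y3} is
not generated by $m$ QRT systems for any $m$.

\section{ultradiscretization}\label{ultra}

It remains to show that Eq.~\eqref{Y10}, Eq.~\eqref{hom} and Eq.~\eqref{Y3}
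with $a\neq0,-1$ are not periodic. We use ultradiscrete
equations\cite{TTMS} to compute orders of vanishing, as in Ref.~\cite{WGR}.

Give $x_0,x_1,x_2$ integer weights $X_0,X_1,X_2$. Consider the monomial
valuation of $F$, which assigns to a polynomial the least weight of its
terms. In the sum $\sum_jf_j(x_1,x_2)x_3^j=\sum_jf_jR_1^jx_0^{-j}$,
different terms carry different powers of $x_0$ and cannot cancel. So the
valuation is also monomial in $x_1,x_2,x_3$. By induction, the valuations
$X_n$ of $x_n$ satisfy the ultradiscrete equation, whatever the nonzero
complex coefficients are.

For Eq.~\eqref{Y10} this equation is
\[
 X_{n+2}+X_{n-1}=\min(X_n,X_{n+1},X_n+X_{n+1})-\min(0,X_n,X_{n+1}).
\]
For $p\ge3$ and $q\ge1$ it has the solution
\[
 p,\ 1,\ q,\ 1-p,\ -1,\ -1-q,\ p-2,\ 1,\ q+2,\ \dots
\]
Given $m\ge1$, we take $p>2m$ and obtain $X_{6m}=p-2m\ne X_0$. Hence the
equation is not periodic.

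In Eqs.~\eqref{Y3} and \eqref{hom}, $P$ and $Q$ contain the same monomials,
so $X_{n+3}=-X_n$. The initial values $(1,0,0)$ give $X_8\ne X_0$, so $S^8$
is not the identity. On the other hand, Eq.~\eqref{Y3} has the constant
solution $x_n=i$, and Eq.~\eqref{hom} has a constant solution with
$v_n^2=(1+\lambda)/(1+\lambda^3)$. At these solutions the linearized
equation is
\[
 \xi_{n+2}+\xi_{n-1}=\varepsilon(\xi_{n+1}-\xi_n),
\]
where $\varepsilon=i$ for Eq.~\eqref{Y3} and
$\varepsilon=(1+\lambda)^{-1}-(1+\lambda^3)^{-1}=\pm i$ for Eq.~\eqref{hom}.
The characteristic polynomial is $(t-\varepsilon)(t^2+\varepsilon)$, whose
roots are distinct eighth roots of unity. So the eighth iterate has a fixed
point at which its derivative is the identity. A map of finite order is
linearizable at a fixed point. If the equation were periodic, $S^8$ would
therefore be the identity, which it is not. This completes the proofs of
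Theorems~\ref{T1} and \ref{T2}.

\section{conclusion}

We have determined the regular integrable equations of the form
\eqref{main}, with no restriction on the degree of $R$. Eqs.~\eqref{Y1},
\eqref{Y2} and \eqref{Y5} are generated by a pair of QRT systems, and the
new Eqs.~\eqref{Y10} and \eqref{Y11} need four. Eq.~\eqref{Y3} is generated
by a pair of second-order equations. Among its regular members, only the one
with $a=1$ can be reduced birationally to QRT systems. The number of curves
in a trajectory is even whenever they have genus one, but it need not be two.

We have not classified the equations which are not regular. They include
(Y4) and (Y6)--(Y9) of Ref.~\cite{HKY}, and also Eq.~\eqref{Y12}, which needs
eight QRT systems. For such equations the invariant curve can pass through
points of indeterminacy of $R$, and Lemma~\ref{L2} does not apply. Their
classification, and the question whether the number of curves is bounded in
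genus one, remain open.

\end{document}
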